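# Higher topological Hochschild homology of KU from a binomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stonek computed $THH(KU)$, its analogues for spheres and tori, and $TAQ(KU)$. We give a short proof of these results that treats all connected spaces at once. We show that the augmented algebras $KU\wedge KU$, $KU[\mathbb{CP}^\infty]$ and the free algebra on $KU_{\mathbb Q}$ become equivalent after inverting the elements of augmentation $1$. The reason is the identity $\frac tn=\binom tn\big/\binom{t-1}{n-1}$. The proof uses neither Snaith's theorem nor the $K$-theory of $K(\mathbb Z,m)$ for $m\ge3$.

## 1. Introduction

Throughout, "commutative" means $E_\infty$. Give $KU$ any commutative structure refining its usual product, and write $\pi_*KU=\mathbb Z[\beta^{\pm1}]$ and $KU_{\mathbb Q}=KU\wedge H\mathbb Q$. Let $F(M)$ be the free commutative $KU$-algebra on a $KU$-module $M$, and put $KU[G]=KU\wedge\Sigma^\infty_+G$.

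For a space $X$, let $X\otimes KU$ be the tensor in commutative ring spectra. Then $S^1\otimes KU=THH(KU)$ [MSV], and $T^n\otimes KU$ is the $n$-fold iterate of $THH$. A base point of $X$ makes $X\otimes KU$ an augmented $KU$-algebra.

**Theorem A.** *For pointed connected spaces $X$ there are equivalences of augmented commutative $KU$-algebras, natural in $X$,*
$$X\otimes KU\ \simeq\ F(X\wedge KU_{\mathbb Q})\ \simeq\ KU[\Omega^\infty(X\wedge\Sigma^2H\mathbb Z)].$$
*Moreover, the following hold for $n\geq1$. In (a)–(c) the equivalences are of augmented commutative $KU$-algebras.*

**(a)** $THH(KU)\simeq KU[K(\mathbb Z,3)]\simeq F(\Sigma KU_{\mathbb Q})\simeq KU\vee\Sigma KU_{\mathbb Q}$, *the split square-zero extension.*

**(b)** $S^n\otimes KU\simeq KU[K(\mathbb Z,n+2)]\simeq F(\Sigma^nKU_{\mathbb Q})$.

**(c)** $T^n\otimes KU\simeq KU\big[\prod_{i=1}^nK(\mathbb Z,i+2)^{\times\binom ni}\big]\simeq F\big(\bigvee_{i=1}^n(\Sigma^iKU_{\mathbb Q})^{\vee\binom ni}\big)$.

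**(d)** *The augmentation ideal of $T^n\otimes KU$ is rational. As a non-unital $\mathbb Q[\beta^{\pm1}]$-algebra, its homotopy is the augmentation ideal of the $n$-fold iterated Hochschild homology of $\mathbb Q[\beta^{\pm1}]$ over $\mathbb Q$.*

**(e)** $TAQ(KU)\simeq KU_{\mathbb Q}\simeq KU\wedge\Sigma^2H\mathbb Z$ *as $KU$-modules.*

### Previous work

Statements (a)–(e), and the free description when $X$ is a suspension, are due to Stonek [St]. Additive precursors were proved by McClure–Staffeldt [MS] and Angeltveit–Hill–Lawson [AHL].

Rasekh–Stonek–Valenzuela [RSV] streamlined the group-ring description and extended it to all connected $X$. Rasekh–Stonek [RS] gave a corresponding treatment of (e). Lindenstrauss–Richter [LR] proved that $X\otimes KU$ is a stable invariant of connected $X$. Quinn–Zhu [QZ] recently proved a Real version of the first equivalence in (a).

The simplest earlier proof that I know of the full list (a)–(e) combines [RSV] and [RS] with Stonek's argument for the free descriptions. It has two substantial inputs:

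1. Snaith's theorem $KU\simeq\Sigma^\infty_+\mathbb{CP}^\infty[\beta^{-1}]$ [Sn], as an equivalence of $E_\infty$-rings.
2. The vanishing of the reduced mod $p$ $K$-homology of $K(\mathbb Z,3)$ for every prime $p$ [AH, RW].

Stonek then compares $K(\mathbb Z,3)$ rationally with $S^3$, upgrades an additive splitting to a multiplicative one, and passes from the circle to suspensions and then to tori.

### What is new

For an augmented commutative $KU$-algebra $A$, let $A^{\mathrm{loc}}$ be obtained by inverting all elements of $\pi_0A$ with augmentation $1\in\mathbb Z$. Put
$$D=\{f\in\mathbb Q(t): f\text{ has no pole at }0\text{ and }f(0)\in\mathbb Z\}.$$

**Theorem B.** *There are equivalences of augmented commutative $KU$-algebras*
$$(KU\wedge KU)^{\mathrm{loc}}\ \simeq\ F(KU_{\mathbb Q})^{\mathrm{loc}}\ \simeq\ KU[\mathbb{CP}^\infty]^{\mathrm{loc}}.$$
*Each has homotopy ring $D[\beta^{\pm1}]$.*

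Here $KU\wedge KU$ is an algebra over its left factor and is augmented by multiplication.

Theorem B says that Theorem A holds for $X=S^0$ after localization. Connected spaces do not detect this localization, so Theorem A follows formally. To my knowledge, Theorem B and this proof of Theorem A are new.

The proof uses neither input 1 nor input 2, and input 2 becomes a corollary. It also does not use the determination of $KU_0KU$ in [AHS]. There is no prime-by-prime argument and no induction over $X$. The only facts about $K$-theory that we assume are Bott periodicity, the even cell structure of $BU$, and the additive $K$-homology of $\mathbb{CP}^\infty$.

## 2. Formal preliminaries

We work in $\infty$-categories [HA]. Remark 1 translates the results into Stonek's model-categorical language.

Let $\mathcal C$ be the $\infty$-category of augmented commutative $KU$-algebras. It is presentable, with zero object $KU$. Let $I(A)$ be the fibre of the augmentation of $A$. The functor $F$, with values in $\mathcal C$, is left adjoint to $I$. We use three standard constructions.

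**Localization.** Let $A$ be a commutative ring spectrum and $S\subset\pi_0A$ a multiplicative set. There is a commutative $A$-algebra $S^{-1}A$ with homotopy $S^{-1}\pi_*A$ and the following property. The space of $A$-algebra maps $S^{-1}A\to B$ is contractible if $S$ maps to units of $\pi_0B$, and is empty otherwise. See [HA, §7.5] for inverting one element. In general, take the coproduct over $A$ of the algebras $A[s^{-1}]$.

In particular, for $A\in\mathcal C$ the augmentation extends uniquely to $A^{\mathrm{loc}}$.

**Free algebras.** For a spectrum $V$ we have
$$F(KU\wedge V)=KU\wedge\bigvee_{k\ge0}(V^{\wedge k})_{h\Sigma_k}.\tag{1}$$
For rational spectra, homotopy orbits by a finite group are computed by taking coinvariants of homotopy groups. So if $V$ is rational, then
$$\pi_*F(KU\wedge V)=\Big(\mathbb Z\oplus\bigoplus_{k\ge1}\operatorname{Sym}^k_{\mathbb Q}(\pi_*V)\Big)[\beta^{\pm1}],\tag{2}$$
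where $\operatorname{Sym}^k$ is the graded symmetric power. In particular,
$$\pi_*F(KU_{\mathbb Q})=(\mathbb Z+t\,\mathbb Q[t])[\beta^{\pm1}],$$
where $t$ is the class $1\in\pi_0KU_{\mathbb Q}$ in the summand $k=1$.

**Pointed tensors.** For a pointed space $X$ and $A\in\mathcal C$, define $X\odot A\in\mathcal C$ by
$$\operatorname{Map}_{\mathcal C}(X\odot A,B)=\operatorname{Map}_*\big(X,\operatorname{Map}_{\mathcal C}(A,B)\big).$$
The base point of $\operatorname{Map}_{\mathcal C}(A,B)$ is the composite $A\to KU\to B$.

Any colimit-preserving functor $\Phi$ from pointed spaces to $\mathcal C$ is naturally equivalent to $X\mapsto X\odot\Phi(S^0)$. Indeed, its right adjoint $\Psi$ satisfies
$$\Psi(B)=\operatorname{Map}_*(S^0,\Psi B)=\operatorname{Map}_{\mathcal C}(\Phi(S^0),B).$$

The three functors in Theorem A are defined on all pointed spaces and preserve colimits. This is because they are induced by left adjoints: $-\otimes KU$, smash products, $F$, and the functor $KU[\Omega^\infty-]$ on connective spectra, whose right adjoint is $gl_1$. Evaluating at $S^0$ gives natural equivalences
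$$\begin{aligned}
X\otimes KU&\simeq X\odot(KU\wedge KU),\\
F(X\wedge KU_{\mathbb Q})&\simeq X\odot F(KU_{\mathbb Q}),\\
KU[\Omega^\infty(X\wedge\Sigma^2H\mathbb Z)]&\simeq X\odot KU[\mathbb{CP}^\infty],
\end{aligned}\tag{3}$$
where $\mathbb{CP}^\infty=\Omega^\infty\Sigma^2H\mathbb Z$. Compare [RS, §3.2].

## 3. The proof

The first lemma is a pointed form of Mathew's argument for étale base change [Ma]; see also [RSV].

**Lemma 1.** *If $X$ is pointed and connected and $A\in\mathcal C$, then $X\odot A\to X\odot A^{\mathrm{loc}}$ is an equivalence.*

*Proof.* Let $B\in\mathcal C$. By the universal property of localization, $\operatorname{Map}_{\mathcal C}(A^{\mathrm{loc}},B)$ is a union of components of $\operatorname{Map}_{\mathcal C}(A,B)$. It consists of the maps that send every element of augmentation $1$ to a unit. The base point $A\to KU\to B$ is such a map. Since $X$ is connected, pointed maps from $X$ into the two spaces are the same. Apply the Yoneda lemma. ∎

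Let $\operatorname{Int}=\{f\in\mathbb Q[t]:f(\mathbb Z)\subset\mathbb Z\}$ be the ring of integer-valued polynomials. It has the $\mathbb Z$-basis $\binom tn$, $n\ge0$.

**Lemma 2.** *Let $R$ be a ring with $\operatorname{Int}\subset R\subset D$. Inverting all $s\in R$ with $s(0)=1$ gives $D$.*

*Proof.* Call the localization $R'$. Clearly $R'\subset D$. Any $b\in R'$ with $b(0)=1$ is a unit of $R'$: writing $b=r/s$ with $r,s\in R$ and $s(0)=1$, we find $r(0)=1$.

For $n\geq1$ we have
$$\frac tn=\binom tn\Big/\binom{t-1}{n-1}.$$
The numerator and denominator lie in $\operatorname{Int}$. The denominator has value $(-1)^{n-1}$ at $0$, so it is a unit of $R'$. Hence $t/n\in R'$ for all $n$, and so $\mathbb Z+t\,\mathbb Q[t]\subset R'$.

Finally, write $f\in D$ as $a/b$ with $a,b\in\mathbb Q[t]$ and $b(0)=1$. Then $a(0)=f(0)\in\mathbb Z$. Thus $a,b\in R'$ and $b$ is a unit, so $f\in R'$. ∎

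Call $A\in\mathcal C$ *numerical* if $\pi_1A=0$ and $\pi_0A$ is isomorphic to a ring $R$ with $\operatorname{Int}\subset R\subset D$, in such a way that the augmentation becomes evaluation at $0$. Then $\pi_*A=R[\beta^{\pm1}]$. For example, $F(KU_{\mathbb Q})$ is numerical, with $R=\mathbb Z+t\,\mathbb Q[t]$.

**Lemma 3.** *If $A$ is numerical, then $F(KU_{\mathbb Q})^{\mathrm{loc}}\simeq A^{\mathrm{loc}}$ in $\mathcal C$.*

*Proof.* By Lemma 2, both algebras have homotopy ring $D[\beta^{\pm1}]$. The ideal $\{f\in D:f(0)=0\}$ is a $\mathbb Q$-vector space, so $I(A^{\mathrm{loc}})$ is rational. The module map $t\colon KU\to I(A^{\mathrm{loc}})$ therefore extends over $KU_{\mathbb Q}$. Its adjoint is a map $F(KU_{\mathbb Q})\to A^{\mathrm{loc}}$ in $\mathcal C$.

Every element of $D$ of augmentation $1$ is a unit, so this map extends to
$$\varphi\colon F(KU_{\mathbb Q})^{\mathrm{loc}}\longrightarrow A^{\mathrm{loc}}.$$
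On $\pi_0$, the map $\varphi$ is a ring endomorphism of $D$ fixing $t$. Each $f\in D$ satisfies $bf=a$ for some $a,b\in\mathbb Z[t]$ with $b\neq0$. Then also $b\,\varphi(f)=a$, so $\varphi(f)=f$. Since $\varphi$ is $KU$-linear, it is an isomorphism on all homotopy groups. ∎

The last lemma is classical. It is the easy part of the work of Adams–Harris–Switzer [AHS], and we include a proof.

**Lemma 4.** *The algebras $KU[\mathbb{CP}^\infty]$ and $KU\wedge KU$ are numerical.*

*Proof.* Regard the tautological line bundle as a map $L\colon\Sigma^\infty_+\mathbb{CP}^\infty\to KU$. Put $y=L-1$, and choose the sign of $\beta$ so that $y$ restricts to $\beta$ on $\mathbb{CP}^1$. The product on $\mathbb{CP}^\infty$ classifies the tensor product of line bundles. Hence every power $L^k$ is a map of homotopy ring spectra.

*The first algebra.* The module $KU_*\mathbb{CP}^\infty$ is free over $\mathbb Z[\beta^{\pm1}]$ on degree-zero classes $b_0,b_1,\dots$ with $\langle y^m,b_n\rangle=\delta_{mn}$ [Ad, Part II, §2]. The assignment
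$$b\longmapsto\big(k\mapsto\langle L^k,b\rangle\big)$$
is a ring homomorphism from $KU_0\mathbb{CP}^\infty$ to the ring of functions $\mathbb Z_{\ge0}\to\mathbb Z$. Since $L^k=(1+y)^k$, it sends $b_n$ to the function $k\mapsto\binom kn$. It therefore identifies $KU_0\mathbb{CP}^\infty$ with $\operatorname{Int}$, with $b_1$ as the variable. The augmentation $\langle1,-\rangle$ is evaluation at $0$.

*The second algebra.* By Bott periodicity,
$$\pi_j(KU\wedge KU)=\operatorname{colim}_n\widetilde{KU}_{j+2n}(\mathbb Z\times BU).$$
The space $\mathbb Z\times BU$ has only even cells. So the groups in the colimit vanish for odd $j$ and are torsion-free for even $j$. Hence $\pi_1(KU\wedge KU)=0$, and $R=\pi_0(KU\wedge KU)$ embeds in $R\otimes\mathbb Q$.

Rationally, $\pi_*(KU\wedge KU)$ is $\mathbb Q[u^{\pm1},v^{\pm1}]$, where $u$ and $v$ are the Bott classes of the left and right factors. Thus
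$$R\subset\mathbb Q[w^{\pm1}],\qquad w=v/u.$$
The augmentation sends $w$ to $1$ and $R$ to $\mathbb Z$. Setting $t=w-1$, we get $R\subset D$, with augmentation given by evaluation at $t=0$.

For the other inclusion, use the ring homomorphism $L_*\colon KU_0\mathbb{CP}^\infty\to R$. The class $\beta b_1$ is the Hurewicz image of the bottom cell
$$S^2\to\Sigma^\infty\mathbb{CP}^\infty\to\Sigma^\infty_+\mathbb{CP}^\infty,$$
whose composite with $L$ is $\beta$. Hence $u\,L_*(b_1)=v$, that is, $L_*(b_1)=w$. Since $R$ is torsion-free, $L_*$ sends $f(b_1)$ to $f(w)=f(t+1)$ for every $f\in\operatorname{Int}$. The ring $\operatorname{Int}$ is invariant under translation by $\pm1$, so $\operatorname{Int}\subset R$. ∎

**Proof of Theorem B.** Combine Lemmas 3 and 4. The homotopy ring is given by Lemma 2. ∎

**Proof of Theorem A.** Apply $X\odot-$ to Theorem B. For connected $X$, Lemma 1 removes the localizations, giving
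$$X\odot(KU\wedge KU)\simeq X\odot F(KU_{\mathbb Q})\simeq X\odot KU[\mathbb{CP}^\infty]$$
naturally in $X$. By (3), this is the main assertion. We now read off the special cases.

**(b) and (c).** Take $X=S^n$ and $X=T^n$. The second and third functors in the main assertion depend only on $\Sigma^\infty X$. The stable splitting of a product gives $\Sigma^\infty T^n\simeq\bigvee_{i=1}^n(\Sigma^\infty S^i)^{\vee\binom ni}$.

**(a).** Given (b), only the square-zero statement remains. The identity of $\Sigma KU_{\mathbb Q}$ is adjoint to a map $F(\Sigma KU_{\mathbb Q})\to KU\vee\Sigma KU_{\mathbb Q}$ in $\mathcal C$. This map is the identity on the summands $k=0,1$ of (1). The other summands vanish by (2), since $\operatorname{Sym}^k$ of a one-dimensional vector space in odd degree is zero for $k\geq2$.

**(d).** By (2), for every connected $X$,
$$\pi_*I(X\otimes KU)\cong\bigoplus_{k\geq1}\operatorname{Sym}^k_{\mathbb Q}\big(\widetilde H_*(X;\mathbb Q)\big)[\beta^{\pm1}]$$
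as non-unital algebras. So the augmentation ideal is rational, and it agrees with that of $H\mathbb Q\wedge(X\otimes KU)$ over $KU_{\mathbb Q}$.

Base change preserves colimits, so $H\mathbb Q\wedge(X\otimes KU)$ is the tensor of $X$ with $KU_{\mathbb Q}$ in commutative $H\mathbb Q$-algebras. Now $KU_{\mathbb Q}$ is equivalent to the differential graded algebra $\mathbb Q[\beta^{\pm1}]$ with zero differential. Indeed, both are obtained from the free commutative $H\mathbb Q$-algebra on a class of degree $2$ by inverting that class. The tensor of this algebra with $T^n$ is its $n$-fold iterated Hochschild complex.

**(e).** We use the general description of $TAQ$ as a stabilization ([BM]; see [RS, §3.2]):
$$TAQ(KU)\simeq\operatorname{colim}_{n\geq1}\Sigma^{-n}I(S^n\otimes KU).$$
The transition maps come from the pushout squares expressing $S^{n+1}$ as $\Sigma S^n$. These squares consist of connected spaces. By naturality, we may therefore replace $-\otimes KU$ by either of the other two functors.

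For the free algebra, use (1) with $V=\Sigma^nH\mathbb Q$. The summand $k=1$ contributes $KU_{\mathbb Q}$. For $k\geq2$, the spectrum $\Sigma^{-n}(V^{\wedge k})_{h\Sigma_k}$ is $(k-1)n$-connective, so its colimit over $n$ is zero. Thus $TAQ(KU)\simeq KU_{\mathbb Q}$.

For the group ring, we obtain
$$TAQ(KU)\simeq KU\wedge\operatorname{colim}_n\Sigma^{-n}\Sigma^\infty K(\mathbb Z,n+2)\simeq KU\wedge\Sigma^2H\mathbb Z.\qquad∎$$

## 4. Remarks

**1. Point-set statements.** Stonek works in the model categories of [EKMM], which present the $\infty$-categories used here. Our equivalences therefore give zig-zags of weak equivalences of commutative $KU$-algebras. They come from tensoring one fixed zig-zag in $\mathcal C$ with $X$, so cofibrant models for that zig-zag give naturality in the based CW complex $X$. All objects in these model categories are fibrant and Stonek's $F(\Sigma KU_{\mathbb Q})$ is cofibrant. Hence (a) gives actual weak equivalences
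$$KU\vee\Sigma KU_{\mathbb Q}\xleftarrow{\ \sim\ }F(\Sigma KU_{\mathbb Q})\xrightarrow{\ \sim\ }THH(KU),$$
as stated in [St].

**2. Former inputs as corollaries.** Taking augmentation ideals in (b) shows that $KU\wedge K(\mathbb Z,m)$ is rational for $m\geq3$. This recovers the mod $p$ acyclicity of these spaces due to Anderson–Hodgkin [AH]. Similarly, (e) recovers the rationality of $KU\wedge H\mathbb Z$, which is also an input in [St].

**3. $THH$ and inversion of an element.** Stonek's preliminary localization theorem, generalized in [RSV], follows by the argument of Lemma 1. Let $E$ be a commutative ring spectrum, $x\in\pi_*E$, and $X$ a pointed connected space. A map $X\to\operatorname{Map}(E,B)$ lands in the components that invert $x$ exactly when the base point does. Hence $(X\otimes E)[x^{-1}]\simeq X\otimes(E[x^{-1}])$.

**4. Connectedness is necessary.** For $X=S^0$, the three algebras of Theorem A have pairwise non-isomorphic $\pi_0$. The ring $KU_0KU$ rationalizes to a Laurent polynomial ring, while the other two rationalize to $\mathbb Q[t]$. Of those two, $\operatorname{Int}$ is a free abelian group and $\mathbb Z+t\,\mathbb Q[t]$ is not.

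**5. An algebraic precursor.** Baker–Richter [BR] computed the $\Gamma$-cohomology of $\operatorname{Int}$ and $KU_0KU$ in order to study $E_\infty$-structures on $KU$. Their calculation is an algebraic antecedent of (e). It is not used here.
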